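\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tu}{\widetilde}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\type}{\operatorname{type}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Root enumerators for double covers of classical Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_k(g)$ be the number of $k$-th roots of an element $g$ of a finite group. For the classical Weyl groups, $\rho_k$ is known to be a character. We prove the same for every double cover of $W(B_n)$ or $W(D_n)$, $n\ge5$, which splits over the alternating group, provided $k$ is odd or divisible by $4$. For the Clifford covers this condition on $k$ is sharp. We also give a partial answer for the Schur covers of the symmetric group.
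\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-th root enumerator} of a finite group $G$, for $k\ge1$, is the class function
\[
\rho_k^G(g)=\#\{x\in G\mid x^k=g\}.
\]
Frobenius showed that it is a virtual character. The multiplicity of an irreducible character $\chi$ in it is the higher Frobenius--Schur indicator
\[
\nu_k(\chi)=\frac1{|G|}\sum_{x\in G}\chi(x^k)\in\bbZ .
\]
The problem of deciding when these multiplicities are nonnegative goes back at least to Scharf's thesis; see \cite[Problem 1.1]{AHR}. For symmetric groups, nonnegativity was conjectured by Kerber and proved in \cite{Sc1}. Type $B$ was treated in \cite{Sc2}, and type $D$ by Adin, Heged\"us and Roichman.

\begin{theorem}\label{t:linear} \emph{(\cite{Sc1}, \cite{Sc2}, \cite{AHR})}
Let $W$ be $S_n$, $W(B_n)$ or $W(D_n)$. Then $\rho_k^W$ is a character for every $k$. For $S_n$ it is the sum of the higher Lie characters of the partitions all of whose parts divide $k$.
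\end{theorem}

We take up the same problem for a \emph{double cover} $\tu W$, that is, a central extension of $W$ by $\{\pm1\}$. The characters which factor through $W$ are accounted for by Theorem \ref{t:linear}, so the problem concerns the genuine ones. The existing proofs induce linear characters from centralizers or related subgroups. They do not carry over, because the inverse image of a centralizer often has no genuine linear character. Nor does the statement carry over for all $k$: a quaternionic representation has $\nu_2=-1$. We know of no earlier treatment of general $k$ for these covers.

Write $\mathfrak A_n\subset S_n\subset W$ for the alternating group. Our main result is the following.

\begin{theorem}\label{t:main} \emph{(Main Theorem)}
Let $W$ be $W(B_n)$ or $W(D_n)$ with $n\ge5$, and let $\tu W$ be a double cover of $W$ which splits over $\mathfrak A_n$. If $k$ is odd or divisible by $4$, then $\rho_k^{\tu W}$ is a character.
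\end{theorem}

This applies to $16$ of the $32$ classes of double covers in type $B$, and to $4$ of the $8$ in type $D$. The essential cases are the \emph{Clifford covers} $\tu B_n$ and $\tu D_n$, defined in Section \ref{s:clifford}. The group $\tu B_n$ is the one which appears in Sergeev's duality \cite{Se}. For these groups we determine exactly which $k$ work for all $n$.

\begin{theorem}\label{t:clifford}
If $k$ is odd or divisible by $4$, then $\rho_k$ is a character of $\tu B_n$ and of $\tu D_n$ for every $n$. If $k\equiv2\pmod4$, then in each of the two families $\rho_k$ fails to be a character for infinitely many $n$.
\end{theorem}

The proof is constructive. When $4\mid k$, the genuine part of $\rho_k^{\tu B_n}$ is supported on elements of odd order and their negatives. We may therefore replace a centralizer by any subgroup which has the same order and the same elements of odd order. For the cycles which cause the difficulty, a dihedral $2$-group of permutations provides such a subgroup. As a result, the genuine part is induced from an explicit character of $S_n$ (Theorem \ref{t:induced}). The generating functions we use are of the kind found in \cite[Exercise 7.69]{St} and \cite{AHR}. The passage from type $B$ to type $D$ by a signed count follows \cite{AHR}.

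The basic covers which do not split over $\mathfrak A_n$ are Schur's covers $\tu S_n$ of the symmetric group \cite{Sch}. For these our result is only partial. Let $k_2$ be the largest power of $2$ dividing $k$.

\begin{theorem}\label{t:schur}
Let $\tu S_n$ be either of the two Schur covers of $S_n$.
\begin{itemize}
\item[(a)] If $k$ is even and $8\nmid k$, then $\rho_k^{\tu S_n}$ fails to be a character for infinitely many $n$.
\item[(b)] If $8\mid k$ and $n<2k_2$, then $\rho_k^{\tu S_n}$ is a character.
\end{itemize}
\end{theorem}

The paper is arranged as follows. Section 2 fixes notation for symmetric functions, and Section 3 separates off the genuine part of a root enumerator. In Section 4 we compute this part for the Clifford covers, and in Section 5 we identify it with an induced character. Section 6 deals with $k\equiv2\pmod 4$ and completes the proof of Theorem \ref{t:clifford}. The Schur covers are treated in Section 7, and the main Theorem is proved in Section 8.

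Two questions are left open. We have not been able to remove the bound on $n$ in Theorem \ref{t:schur}(b). We also do not treat the covers of $W(B_n)$ and $W(D_n)$ which are nonsplit over $\mathfrak A_n$; these include the inverse images of the Weyl groups in the Pin group.

\section{Some notation}

We follow \cite{M} for symmetric functions. The Frobenius characteristic of a class function $\Theta$ on $S_n$ is $\ch\Theta=\sum_{\beta\vdash n}\Theta(\sigma_\beta)p_\beta/z_\beta$, where $\sigma_\beta$ has cycle type $\beta$. The number of parts of $\beta$ is $\ell(\beta)$. We call $\beta$ \emph{odd} if all its parts are odd. Square brackets denote plethysm, and for $f$ without constant term we put
\[
H[f]=\sum_{m\ge0}h_m[f]=\exp\sum_{r\ge1}\frac{p_r[f]}r .
\]
If $f$ is a sum of Schur functions, so is $H[f]$. With $\mu$ the M\"obius function, let
\[
\Lie_j=\frac1j\sum_{e\mid j}\mu(e)p_e^{j/e},\qquad \Lie_\lambda=\prod_jh_{m_j}[\Lie_j],
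\]
where $\lambda$ has $m_j$ parts equal to $j$. These are the characteristics of the Lie characters and the higher Lie characters.

Let $f\mapsto\overline f$ be the ring homomorphism which fixes $p_d$ for odd $d$ and kills $p_d$ for even $d$. Thus $\overline{\ch\Theta}$ records the values of $\Theta$ on permutations of odd order.

\begin{lemma}\label{l:pleth}
For $j\mid k$ let $c_j\in\bbQ$ depend only on the largest power of $2$ dividing $j$. If $\overline f=\sum_{j\mid k}c_j\overline{\Lie_j}$, then
\begin{equation}\label{e:pleth}
\overline{H[f]}=\exp\sum_{a\mid k}\ \sum_{\substack{d\text{ odd}\\ \gcd(d,k/a)=1}}c_a\frac{p_d^a}{ad}.
\end{equation}
\end{lemma}

\begin{proof}
The image of $p_r[f]$ is $0$ for even $r$ and $p_r[\overline f]$ for odd $r$. Hence
\[
\log\overline{H[f]}=\sum_{j\mid k}\ \sum_{r\text{ odd}}\ \sum_{\substack{e\mid j\\ e\text{ odd}}}c_j\mu(e)\frac{p_{re}^{j/e}}{rj}.
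\]
Put $a=j/e$ and $d=re$. Then $rj=ad$ and $c_j=c_a$. For fixed $a$ and $d$, the index $e$ runs over the divisors of $\gcd(d,k/a)$. The sum of $\mu(e)$ is $1$ if this number is $1$, and is $0$ otherwise.
\end{proof}

The next lemma is the reason for the condition $4\mid k$.

\begin{lemma}\label{l:half}
If $4\mid j$, there is a character of $S_j$ whose characteristic $M_j$ satisfies $\overline{M_j}=\frac12\overline{\Lie_j}$.
\end{lemma}

\begin{proof}
Write $j=2^to$ with $o$ odd and $t\ge2$, and let $S_j$ permute the set $\bbZ/o\times\bbZ/2^t$. Let $C$ be the group of translations of the first factor. Let $P$ be the group of maps $y\mapsto\pm y+b$ of the second factor. Since $t\ge2$, the order of $P$ is $2^{t+1}$. Choose a faithful linear character $\psi$ of $C$, and define
\[
M_j=\ch\Ind_{C\times P}^{S_j}(\psi\otimes1)=\frac1{2j}\sum_{(c,y)\in C\times P}\psi(c)\,p_{\type(c,y)}.
\]
The terms with $y\ne1$ have even order, so they vanish in $\overline{M_j}$. An element of order $e$ in $C$ has $j/e$ cycles of length $e$, and the sum of $\psi$ over these elements is $\mu(e)$. Therefore $\overline{M_j}=\frac1{2j}\sum_{e\mid o}\mu(e)p_e^{j/e}=\frac12\overline{\Lie_j}$.
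\end{proof}

\section{Root enumerators of a double cover}

Let $\pi:\tu G\to G$ be a double cover of a finite group. A class function $F$ on $\tu G$ is \emph{genuine} if $F(-g)=-F(g)$. An element $y\in G$ of odd order has a unique lift of odd order, denoted $\hat y$.

Suppose $k$ is even. For $x\in G$, the power $\tu x^k$ does not depend on the lift $\tu x$, and we define
\begin{equation}\label{e:delta}
\delta_k(g)=\#\{x\in G\mid\tu x^k=g\}-\#\{x\in G\mid\tu x^k=-g\}.
\end{equation}
This is a genuine class function on $\tu G$.

\begin{lemma}\label{l:split}
If $k$ is odd, then $\rho_k^{\tu G}=\rho_k^G\circ\pi$. If $k$ is even, then $\rho_k^{\tu G}=\rho_k^G\circ\pi+\delta_k$, and hence
\[
\delta_k=\sum_\chi\nu_k(\chi)\chi,
\]
where $\chi$ runs over the genuine irreducible characters.
\end{lemma}

\begin{proof}
If $k$ is odd, each $k$-th root of $\pi(g)$ has exactly one lift whose $k$-th power is $g$. If $k$ is even, let $N(g)=\#\{x\in G\mid\tu x^k=g\}$. Then $\rho_k^{\tu G}(g)=2N(g)$ and $\rho^G_k(\pi(g))=N(g)+N(-g)$.
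\end{proof}

For $\omega\in H^2(G,\{\pm1\})$, let $G_\omega$ be the corresponding double cover. We write this cohomology group additively.

\begin{lemma}\label{l:twist}
Let $4\mid k$, and let $\omega'$ be inflated from an elementary abelian $2$-group quotient $Q$ of $G$. If $\rho_k$ is a character of $G_\omega$, then it is a character of $G_{\omega+\omega'}$.
\end{lemma}

\begin{proof}
The non-genuine characters of the two covers have the same indicators. Let $\chi$ be a genuine irreducible character of $G_{\omega+\omega'}$. Choose a genuine character $\tau$ of the cover of $Q$ which defines $\omega'$, and regard it as a character of $G_{\omega'}$. That cover of $Q$ has exponent dividing $4$, so $\tau(\tu x^k)=\tau(1)$ for all $x\in G$. The group $G_\omega$ is the Baer sum of $G_{\omega+\omega'}$ and $G_{\omega'}$, so $\chi\tau$ is a character of $G_\omega$. Extending $\nu_k$ linearly, we get $\tau(1)\nu_k(\chi)=\nu_k(\chi\tau)\ge0$.
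\end{proof}

\section{Powers in the Clifford covers}\label{s:clifford}

Fix $\epsilon\in\{\pm1\}$. Let $\Pi_n$ be the group of order $2^{n+1}$ generated by a central involution $-1$ and elements $a_1,\dots,a_n$, with
\[
a_i^2=\epsilon,\qquad a_ia_j=-a_ja_i\quad(i\ne j).
\]
The group $S_n$ permutes the $a_i$, and we put $\tu B_n=\Pi_n\rtimes S_n$. This is a double cover of $W(B_n)$. Counting the factors $a_i$ gives a homomorphism $\deg:\tu B_n\to\bbZ/2$, which factors through $W(B_n)$. Its kernel $\tu D_n$ is a double cover of $W(D_n)$. If $g$ and $h$ involve disjoint sets of indices, then
\begin{equation}\label{e:super}
gh=(-1)^{\deg g\,\deg h}hg .
\end{equation}

Every element of $W(B_n)$ is a product of disjoint signed cycles. Let $c$ be a signed cycle on $\{1,\dots,j\}$, and let $t=(1\,2\cdots j)$. Using only these indices, a lift of $c$ can be conjugated to $\pm t$ if $c$ is positive, and to $\pm a_1t$ if $c$ is negative. An element has odd order exactly when all its cycles are positive and of odd length. It is then conjugate to some $\sigma_\beta\in S_n$ with $\beta$ odd, and its centralizer in $W(B_n)$ has order $2^{\ell(\beta)}z_\beta$.

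The following fact is part of the description of the split classes in \cite{Se}.

\begin{lemma}\label{l:support}
If $g\in\tu D_n$ and $\pi(g)$ has even order, then $g$ is conjugate to $-g$ in $\tu B_n$. Consequently, a genuine class function on $\tu B_n$ supported on $\tu D_n$ is determined by its values at the $\sigma_\beta$ with $\beta$ odd.
\end{lemma}

\begin{proof}
Write $g=c_1\cdots c_s$ as a product of lifts of disjoint signed cycles. Suppose one of them, say $c_1$, is negative. Then $c_1$ and $c_2\cdots c_s$ both have degree $1$, so $c_1gc_1^{-1}=-g$ by \eqref{e:super}.

Otherwise some cycle is positive of even length $j$. After conjugation we may assume $c_1=\pm t$. The element $e=a_1\cdots a_j$ has degree $0$, so it commutes with $c_2\cdots c_s$. Also $tet^{-1}=a_2\cdots a_ja_1=-e$. Hence $ege^{-1}=-g$.
\end{proof}

Put $\eta_j=(-1)^{j(j-1)/2}\epsilon^j$.

\begin{lemma}\label{l:cycle}
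Let $k$ be even and let $c$ be a signed cycle of length $j$. Put $a=\gcd(j,k)$ and $d=j/a$. Then $c^k$ has odd order if and only if $d$ is odd and either $c$ is positive or $k/a$ is even. In that case $c^k$ consists of $a$ positive cycles of length $d$, and $\tu c^{\,k}=s(c)\,\widehat{c^k}$, where
\[
s(c)=\begin{cases}1&\text{if $c$ is positive,}\\ \eta_j^{k/2a}&\text{if $c$ is negative.}\end{cases}
\]
\end{lemma}

\begin{proof}
The element $c^k$ consists of $a$ cycles of length $d$. Since $kd=j(k/a)$, the sign of each of them is the $(k/a)$-th power of the sign of $c$. This proves the first assertion.

Now let $c^k$ have odd order, which is then $d$. Raising $\tu c^{\,k}=s(c)\widehat{c^k}$ to the power $d$ gives $s(c)=\tu c^{\,kd}$. If $c$ is positive, this equals $(\pm t)^{kd}=1$. If $c$ is negative, we use $(a_1t)^j=a_1\cdots a_j$ and $(a_1\cdots a_j)^2=\eta_j$.
\end{proof}

Let $x$ have signed cycles $c_1,\dots,c_s$, of which $r$ are negative. By \eqref{e:super}, $\tu x^2=(-1)^{\binom r2}\prod_i\tu c_i^{\,2}$, and the factors on the right commute. Thus for even $k$,
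\begin{equation}\label{e:power}
\tu x^k=(-1)^{\binom r2\frac k2}\prod_i\tu c_i^{\,k}.
\end{equation}

For the rest of this section and in Section 5, assume $4\mid k$. Let $\delta_k^+$ be the function \eqref{e:delta} for $\tu B_n$. Let $\delta_k^-$ be defined in the same way, except that each $x$ is counted with the sign $(-1)^{\deg x}$. Both are genuine class functions on $\tu B_n$, and both are supported on $\tu D_n$. For $a\mid k$ define
\[
s_a=\begin{cases}-1&\text{if }k\equiv4\ (8)\text{ and }a\equiv2\ (4),\\ 1&\text{otherwise,}\end{cases}
\qquad
c_a^\pm=\begin{cases}\frac12&\text{if $k/a$ is odd,}\\ \frac12(1\pm s_a)&\text{if $k/a$ is even.}\end{cases}
\]
These numbers depend only on the largest power of $2$ dividing $a$.

\begin{prop}\label{p:gf}
We have
\[
\sum_{\beta\text{ odd}}\frac{\delta^\pm_k(\sigma_\beta)}{2^{\ell(\beta)}}\,\frac{p_\beta}{z_\beta}
=\exp\sum_{a\mid k}\ \sum_{\substack{d\text{ odd}\\ \gcd(d,k/a)=1}}c^\pm_a\frac{p_d^a}{ad},
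\]
where $\beta$ runs over the odd partitions of all $n\ge0$.
\end{prop}

\begin{proof}
We first show that in Lemma \ref{l:cycle} a negative cycle has $s(c)=s_a$. If $4\mid k/a$, both sides are $1$. Otherwise $k/a\equiv2\pmod4$, so $a$ is even and $s(c)=\eta_j$ with $j=ad$ and $d$ odd. This sign is $-1$ if $a\equiv2\pmod4$ and is $1$ if $4\mid a$. The first case occurs exactly when $k\equiv4\pmod8$, so again $s(c)=s_a$.

Suppose $x^k$ has odd order. The prefactor in \eqref{e:power} is $1$, so $\tu x^k=s(x)\widehat{x^k}$ with $s(x)=\prod_is(c_i)$. Hence $\delta_k^\pm(\sigma_\beta)$ is the sum of $(\pm1)^{\deg x}s(x)$ over the $k$-th roots $x$ of $\sigma_\beta$. The left side of the proposition is therefore
\[
\sum_{n\ge0}\frac1{|W(B_n)|}\sum_x(\pm1)^{\deg x}s(x)\,p_{\type(x^k)},
\]
where $x$ runs over the elements of $W(B_n)$ whose $k$-th power has odd order.

The summand is multiplicative over the signed cycles of $x$. The proportion of elements having $m_{j,+}$ positive and $m_{j,-}$ negative cycles of each length $j$ is $\prod_{j,\pm}\bigl((2j)^{m_{j,\pm}}m_{j,\pm}!\bigr)^{-1}$. So the sum is the exponential of the sum of the contributions of single cycles, each divided by twice its length.

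The lengths which occur are $j=ad$ with $a\mid k$, $d$ odd and $\gcd(d,k/a)=1$. The positive cycle of this length contributes $p_d^a/2ad$. The negative one contributes $\pm s_ap_d^a/2ad$ if $k/a$ is even, and nothing if $k/a$ is odd.
\end{proof}

\section{The genuine part as an induced character}

Let $\Theta$ be a character of $S_n$. Extend it to a genuine character of the subgroup $\{\pm1\}\times S_n$ of $\tu B_n$, and let $I(\Theta)$ be the induced character of $\tu B_n$. It is genuine and supported on $\tu D_n$.

\begin{lemma}\label{l:ind}
If $\beta$ is odd, then $I(\Theta)(\sigma_\beta)=2^{\ell(\beta)}\Theta(\sigma_\beta)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\beta$. The products $a_J=\prod_{i\in J}a_i$, for $J\subseteq\{1,\dots,n\}$, are coset representatives. The element $a_J^{-1}\sigma a_J$ lies in $\pm S_n$ exactly when $J$ is a union of cycles of $\sigma$. There are $2^{\ell(\beta)}$ such sets. For each of them $\sigma$ permutes the factors of $a_J$ by an even permutation, so $a_J^{-1}\sigma a_J=\sigma$.
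\end{proof}

Define
\begin{equation}\label{e:f}
f_k^\pm=\sum_{\substack{j\mid k\\ k/j\text{ odd}}}M_j\ +\sum_{\substack{j\mid k,\ k/j\text{ even}\\ s_j=\pm1}}\Lie_j .
\end{equation}
The $M_j$ which occur are defined, since $4\mid j$ when $k/j$ is odd. Both $f_k^+$ and $f_k^-$ are sums of Schur functions. So the part of degree $n$ of $H[f_k^\pm]$ is the characteristic of a character $\Theta^\pm_{k,n}$ of $S_n$, possibly zero.

\begin{theorem}\label{t:induced}
If $4\mid k$, then $\delta_k^\pm=I(\Theta^\pm_{k,n})$ for every $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:half}, $\overline{f_k^\pm}=\sum_{j\mid k}c_j^\pm\overline{\Lie_j}$. Comparing Lemma \ref{l:pleth} with Proposition \ref{p:gf} gives
\[
\delta_k^\pm(\sigma_\beta)=2^{\ell(\beta)}\Theta_{k,n}^\pm(\sigma_\beta)
\]
for every odd $\beta$. By Lemma \ref{l:ind}, the two sides of the theorem agree at these elements. By Lemma \ref{l:support}, they are equal.
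\end{proof}

\begin{cor}\label{c:positive}
If $4\mid k$, then $\rho_k$ is a character of $\tu B_n$ and of $\tu D_n$.
\end{cor}

\begin{proof}
By Theorem \ref{t:linear} and Lemma \ref{l:split}, it suffices to show that the function \eqref{e:delta} has nonnegative multiplicities. For $\tu B_n$ this function is $\delta_k^+$. For $\tu D_n$ it is the restriction of $\frac12(\delta_k^++\delta_k^-)$. Both $\delta_k^+$ and $\delta_k^-$ are characters by Theorem \ref{t:induced}.
\end{proof}

The multiplicities can be read off as follows. By \cite{Se}, the genuine irreducible characters $\xi^\lambda$ of $\tu B_n$ are labelled by the strict partitions $\lambda$ of $n$. There is one for each $\lambda$ with $\ell(\lambda)$ even, and there are two for each $\lambda$ with $\ell(\lambda)$ odd. The restriction of $\xi^\lambda$ to $S_n$ has characteristic $2^{\lfloor\ell(\lambda)/2\rfloor}P_\lambda$, where $P_\lambda$ is Schur's $P$-function. Frobenius reciprocity now gives the following formula.

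\begin{cor}\label{c:formula}
If $4\mid k$, then $\nu_k(\xi^\lambda)=2^{\lfloor\ell(\lambda)/2\rfloor}\langle P_\lambda,H[f_k^+]\rangle$.
\end{cor}

For example, $f_4^+=s_{(1)}+s_{(4)}+s_{(2,2)}$ in terms of Schur functions. For $n=4$ this gives $\nu_4(\xi^{(4)})=\nu_4(\xi^{(3,1)})=2$.

\section{Degrees for which positivity fails}

By Lemma \ref{l:split}, $\delta_k(1)=\sum_\chi\nu_k(\chi)\chi(1)$, the sum being over the genuine irreducible characters. So $\rho_k$ is not a character if $\delta_k(1)<0$. We detect negative values by the following observation.

\begin{lemma}\label{l:entire}
Let $F(T)=\sum_nb_nT^n$ be an entire function with real coefficients. Suppose $F$ is not a polynomial and does not tend to $+\infty$ as $T\to+\infty$. Then $b_n<0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Otherwise $b_n\ge0$ for all large $n$, and $b_n>0$ for infinitely many $n$. Then for $T>0$ the function $F$ is bounded below by a nonconstant polynomial with positive leading coefficient.
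\end{proof}

The lemma applies to $e^u\cos v$ and to $e^u(\cos v+\sin v)$ whenever $u,v$ are real polynomials and $v$ is not constant. Indeed, these functions are nonzero and have arbitrarily large positive zeros.

\begin{proof}[Proof of Theorem \ref{t:clifford}]
The case of odd $k$ follows from Theorem \ref{t:linear} and Lemma \ref{l:split}. The case $4\mid k$ is Corollary \ref{c:positive}.

Let $k\equiv2\pmod4$. An element $x\in W(B_n)$ satisfies $x^k=1$ exactly when all its cycles have lengths dividing $k$ and all its negative cycles have odd length. If the negative cycles have lengths $j_1,\dots,j_r$, then Lemma \ref{l:cycle} and \eqref{e:power} give
\[
\tu x^k=(-1)^{\binom r2}\eta_{j_1}\cdots\eta_{j_r}.
\]
Put
\[
u=\sum_{j\mid k}\frac{T^j}{2j},\qquad v=\sum_{j\mid k,\ j\text{ odd}}\eta_j\frac{T^j}{2j}.
\]
Counting by cycle type as in Proposition \ref{p:gf}, we obtain for the groups $\tu B_n$
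\[
\sum_{n\ge0}\frac{\delta_k(1)}{|W(B_n)|}T^n=e^u\sum_{r\ge0}(-1)^{\binom r2}\frac{v^r}{r!}=e^u(\cos v+\sin v).
\]
For the groups $\tu D_n$, with the same denominators, only even $r$ occur and the series is $e^u\cos v$. Lemma \ref{l:entire} applies in both cases.
\end{proof}

\section{The Schur covers of the symmetric group}

Consider the real Clifford algebra of a definite form, with orthonormal generators $e_1,\dots,e_n$ satisfying $e_i^2=\epsilon$. The Schur cover $\tu S_n$ is the group generated by $-1$ and the elements $(e_i-e_{i+1})/\sqrt2$, which lift the simple transpositions. The two values of $\epsilon$ give the two covers.

Lifts of disjoint cycles anticommute if both cycles have even length, and commute otherwise. So \eqref{e:power} holds in $\tu S_n$, with $r$ now the number of cycles of even length. The first argument in the proof of Lemma \ref{l:support} also applies: a lift of an even permutation of even order is conjugate to its negative.

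Let $c$ be a cycle of length $j$. If $j$ is odd, then $\tu c^{\,2j}=1$. If $j$ is even, then $c$ is the product of a reflection and of rotations through the angles $2\pi i/j$, $1\le i<j/2$, acting in mutually orthogonal subspaces. The $j$-th power of a lift of the $i$-th rotation is $(-1)^i$. Hence
\begin{equation}\label{e:eta}
\tu c^{\,j}=\eta'_j:=(-1)^{\binom{j/2}2}\epsilon^{j/2}\qquad(j\text{ even}).
\end{equation}
In particular, $\eta'_j=-1$ if $j\equiv4\pmod8$, and $\eta_j'=1$ if $8\mid j$.

\begin{proof}[Proof of Theorem \ref{t:schur}(a)]
Let $F(T)=\sum_n\delta_k(1)T^n/n!$. If $k\equiv2\pmod4$, then \eqref{e:power} and \eqref{e:eta} give $F=e^u(\cos v+\sin v)$, where
\[
u=\sum_{j\mid k,\ j\text{ odd}}\frac{T^j}j,\qquad v=\sum_{j\mid k,\ j\text{ even}}\eta'_j\frac{T^j}j .
\]
If $k\equiv4\pmod8$, they give
\[
F=\exp\Bigl(\sum_{j\mid k,\ 4\nmid j}\frac{T^j}j-\sum_{j\mid k,\ 4\mid j}\frac{T^j}j\Bigr).
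\]
The exponent has leading term $-T^k/k$, so $F$ tends to $0$ as $T\to+\infty$. Lemma \ref{l:entire} applies in both cases.
\end{proof}

\begin{prop}\label{p:spin}
Let $8\mid k$, and let $\zeta$ be a genuine irreducible character of $\tu S_n$. Then
\[
\nu_k(\zeta)=\frac1{n!}\sum_{\sigma}\rho_k^{S_n}(\sigma)\,\zeta(\hat\sigma),
\]
where $\sigma$ runs over the permutations of odd order.
\end{prop}

\begin{proof}
We have $\nu_k(\zeta)=\frac1{n!}\sum_{x\in S_n}\zeta(\tu x^k)$. Each $x^k$ is an even permutation, so $\zeta(\tu x^k)=0$ unless $x^k$ has odd order. It remains to show that $\tu x^k$ then has odd order.

By \eqref{e:power}, we may assume that $x$ is a single cycle $c$ of length $j=ad$, where $a=\gcd(j,k)$ and $d$ is odd. We claim that $\tu c^{\,kd}=(\tu c^{\,j})^{k/a}$ equals $1$. This is clear if $k/a$ is even, because $\tu c^{\,j}=\pm1$. If $k/a$ is odd, then $8\mid j$, and the claim follows from \eqref{e:eta}.
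\end{proof}

The next lemma comes from the modular theory of the descent algebra developed by Erdmann and Schocker \cite{ES}. We include a proof. Let $R$ be the ring of $2$-adic integers.

\begin{lemma}\label{l:proj}
If $n<2k_2$, then $\rho_k^{S_n}$ is the character of a projective $RS_n$-module.
\end{lemma}

\begin{proof}
For a composition $\gamma$ of $n$, let $b_\gamma$ be the sum of the permutations whose descents are among the partial sums of $\gamma$. Let $\phi_\gamma$ be the permutation character with characteristic $h_\gamma$. We use two known results.
\begin{itemize}
\item The $b_\gamma$ span a subring $\Sigma$ of $RS_n$. The map $b_\gamma\mapsto\phi_\gamma$ defines a ring homomorphism $\theta$ from $\Sigma$ onto the $R$-span of the characters of $S_n$ \cite{So}.
\item The number of permutations of cycle type $\lambda$ occurring in $b_\gamma$ is $\langle\Lie_\lambda,h_\gamma\rangle$ \cite{GR}.
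\end{itemize}

For $b=\sum_wb(w)w\in RS_n$, put $c(b)=\sum_wb(w)p_{\type(w)}$. The series
\[
\sum_\lambda\Lie_\lambda[X]\,p_\lambda[Y]=\exp\sum_{a,e,r\ge1}\frac{\mu(e)}{aer}\,p_{re}[X]^a\,p_{ae}[Y]^r
\]
is symmetric in $X$ and $Y$. Pairing it with $h_\gamma[X]$ gives
\[
c(b_\gamma)=\sum_\lambda\langle\Lie_\lambda,h_\gamma\rangle p_\lambda=\sum_\lambda\phi_\gamma(\sigma_\lambda)\Lie_\lambda .
\]
By linearity, $c(b)=\sum_\lambda\theta(b)(\sigma_\lambda)\Lie_\lambda$ for all $b\in\Sigma$.

Let $E$ be the characteristic function of the set $\{w\mid w^k=1\}$. Since $n<2k_2$, the value $E(w)$ depends only on the $2'$-part of $w$. By a standard consequence of Brauer's induction theorem, the coefficients of $E$ in the irreducible characters are $2$-integral. They are rational, so $E=\theta(b)$ for some $b\in\Sigma$.

The powers $b^{N!}$ converge $2$-adically to an idempotent $e\in\Sigma$, and $\theta(e)=E$. The module $RS_ne$ is projective. Computing the trace of $y\mapsto\sigma ye$ on $RS_n$ shows that its characteristic is $c(e)$. This is the sum of the $\Lie_\lambda$ over the partitions whose parts divide $k$, which is $\ch\rho_k^{S_n}$ by Theorem \ref{t:linear}.
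\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schur}(b)]
Let $\zeta$ be genuine and irreducible. The element $-1$ acts trivially on every simple $\tu S_n$-module in characteristic $2$. So $\sigma\mapsto\zeta(\hat\sigma)$ is a Brauer character of $S_n$ for the prime $2$. By Proposition \ref{p:spin} and Lemma \ref{l:proj}, $\nu_k(\zeta)$ is the inner product of a projective character with a Brauer character, and is therefore nonnegative. The non-genuine characters are covered by Theorem \ref{t:linear}.
\end{proof}

\section{Proof of the main Theorem}

Let $W$ be $W(B_n)$ or $W(D_n)$ with $n\ge5$. Let $\kappa\in H^2(W,\{\pm1\})$ be the class of the Clifford cover, for a fixed $\epsilon$. Let $L$ be the subgroup of classes inflated from the abelianization $W^{\rm ab}$.

\begin{lemma}\label{l:classes}
The classes which split over $\mathfrak A_n$ form the subgroup $L\cup(\kappa+L)$, which has index $2$.
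\end{lemma}

\begin{proof}
By \cite{IY}, the Schur multiplier of $W$ is $(\bbZ/2)^3$ in type $B$ and $(\bbZ/2)^2$ in type $D$. The abelianizations are $(\bbZ/2)^2$ and $\bbZ/2$, respectively. By the universal coefficient theorem, $H^2(W,\{\pm1\})$ has dimension $5$, respectively $3$.

Let $K$ be the kernel of restriction to $\mathfrak A_n$. The inflation of a Schur cover of $S_n$ does not split over $\mathfrak A_n$. Hence $K$ has dimension at most $4$, respectively $2$.

The map $W\to W^{\rm ab}$ has a homomorphic section. In type $B$ we use a sign change and a transposition with disjoint supports, and in type $D$ a transposition. So inflation is injective, and $L$ has dimension $3$, respectively $1$. Every class in $L$ splits over the commutator subgroup $[W,W]$, which contains $\mathfrak A_n$. Thus $L\subseteq K$.

Finally, $\kappa\in K$ because the Clifford cover contains $S_n$. The elements $a_1a_2$ and $a_2a_3$ anticommute, while their images are commuting elements of $[W,W]$. Hence $\kappa\notin L$. Comparing dimensions gives $K=L\cup(\kappa+L)$.
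\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For odd $k$ the assertion follows from Theorem \ref{t:linear} and Lemma \ref{l:split}. Let $4\mid k$. The root enumerator of the split cover $W\times\{\pm1\}$ is a character by Theorem \ref{t:linear}. The root enumerator of $W_\kappa$ is a character by Corollary \ref{c:positive}. By Lemma \ref{l:twist}, the same holds for every class in $L$ and in $\kappa+L$. By Lemma \ref{l:classes}, these are all the covers which split over $\mathfrak A_n$.
\end{proof}

We close by arranging the results according to the residue of $k$ modulo $8$.

\begin{prop}
Let $\tu W$ denote a double cover of $W(B_n)$ or $W(D_n)$, $n\ge5$, which splits over $\mathfrak A_n$, and let $\tu S_n$ be a Schur cover.
\begin{itemize}
\item[(a)] When $k$ is odd, $\rho_k$ is a character of $\tu W$ and of $\tu S_n$, and it has no genuine constituent.
\item[(b)] When $k\equiv2\pmod4$, $\rho_k$ has a negative multiplicity for infinitely many $n$ in each of the families $\tu B_n$, $\tu D_n$ and $\tu S_n$.
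\item[(c)] When $k\equiv4\pmod8$, $\rho_k$ is a character of $\tu W$, and it has a negative multiplicity for infinitely many of the groups $\tu S_n$.
\item[(d)] When $8\mid k$, $\rho_k$ is a character of $\tu W$, and it is a character of $\tu S_n$ for $n<2k_2$.
\end{itemize}
\end{prop}

\end{document}
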